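\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\proof{\noindent\textbf{Proof. }}
\def\QED{\hfill$\square$\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{Rellich inequalities with distance weights on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d$ be the distance from the complement of an open set $\Omega\subsetneq\R^n$. We find all $\alpha\le0$ for which the inequality $\int_\Omega d^\alpha|\Delta u|^2\ge C\int_\Omega d^{\alpha-4}|u|^2$ holds on every $\Omega$. We solve the same problem in $L^p$, $p\ge2$, for all homogeneous elliptic operators. In dimension two we show that the oscillating best constant of the punctured plane, found by Caldiroli and Musina, is valid on every open set, for $\alpha$ in a set of density one that contains a neighborhood of each negative even integer.

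\medskip\noindent
\textit{Keywords:} Rellich inequality, distance weight, best constant, resonance.\\
\textit{Mathematics Subject Classification:} 26D10, 35A23, 35J30.
\end{abstract}

\section*{Introduction}

Let $\Omega\subsetneq\R^n$ be a nonempty open set, $n\ge2$, and put $d(x)=\dist(x,\R^n\setminus\Omega)$. No regularity of $\partial\Omega$ is assumed. For $\alpha\le0$ we consider
\begin{equation}\label{mu}
\mu(\Omega;\alpha):=\inf_{0\ne u\in C^\infty_c(\Omega)}
\frac{\int_\Omega d^\alpha|\Delta u|^2\,dx}{\int_\Omega d^{\alpha-4}|u|^2\,dx}.
\end{equation}
Caldiroli and Musina \cite{CM} computed this constant for $\Omega=\R^n\setminus\{0\}$, and found that it vanishes exactly at a sequence of resonant exponents. In the plane their formula reads
\begin{equation}\label{CM}
\mu_{2,\alpha}:=\mu(\R^2\setminus\{0\};\alpha)=\min_{k\in\Z}\,(a^2-k^2)^2,\qquad a:=1-\frac\alpha2 .
\end{equation}
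The $L^p$ theory for a point singularity is due to Metafune, Sobajima and Spina \cite{MSS}. The case of a point on the boundary of a half-space was recently settled by Yessirkegenov \cite{Ye}. These results rest on separation of variables.

For more general distance weights we mention Owen \cite{Ow}, who proved that $\mu(\Omega;0)\ge9/16$ on convex domains, and the papers \cite{BT,Ro}. Closest to our subject is the work of Avkhadiev. He showed that a plane domain has $\mu(\Omega;0)>0$ if and only if its boundary is uniformly perfect \cite{Av2,Av3}, and he studied the weighted inequality on plane domains containing annuli of arbitrarily large modulus \cite{Av4}.

At first order, sufficiently singular weights need no assumption on $\Omega$. If $\beta>n/p$, then
\begin{equation}\label{hardy}
\|d^{-\beta}v\|_p\le\frac{p}{\beta p-n}\,\|d^{1-\beta}\nabla v\|_p\qquad\text{for all }v\in C_c^\infty(\Omega),
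\end{equation}
and the punctured space is the worst domain; see \cite{Le,Wa}, and \cite{Av1,GPP} for the sharp constant. The proofs use positivity, or integration along rays. Neither tool can detect an oscillating constant such as \eqref{CM}. We ask whether \eqref{hardy} nevertheless has a counterpart for the Laplacian.

\medskip
Our first result concerns the best constant in the plane. We prove in Theorem \ref{T:plane} that
\begin{equation}\label{sharp}
\mu(\Omega;\alpha)\ge\mu_{2,\alpha}\qquad\text{for every open set }\Omega\subsetneq\R^2,
\end{equation}
for all $\alpha$ in a set that has density one at $-\infty$ and contains a neighborhood of each negative even integer. With no exceptional set, we prove that \eqref{sharp} holds up to a factor $1-o(1)$ as $\alpha\to-\infty$. We expect \eqref{sharp} to be true for all $\alpha\le0$, but we have not proved this.

Our second result decides, in every dimension, for which $\alpha\le0$ the constant \eqref{mu} is positive on all open sets. This happens
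\begin{itemize}
\item for $n=2$, if and only if $\alpha$ is not an even integer;
\item for $n=3$, if and only if $\alpha\in(-2j,1-2j)$ for some integer $j\ge1$;
\item for $n\ge4$, for no $\alpha$.
\end{itemize}
The isolated resonances of \cite{CM} thus spread into bands, which are filled by singular sets of codimension between $2$ and $n$. In Theorem \ref{T:windows} we determine the gaps between these bands for all $p\ge2$ and all homogeneous elliptic operators. There are infinitely many gaps if $p>n-2$, and none otherwise.

As applications, we obtain a criterion for the positivity of $\mu(\Omega;\alpha)$ on each plane domain, and its exact value, for the exponents above, whenever $\partial\Omega$ is not uniformly perfect. For comparison we also compute \eqref{mu} on a half-space, where the formula changes at $\alpha=-5$.

To prove \eqref{sharp} we perform the Emden--Fowler transform of \cite{CM} in each Voronoi cell of a finite set. The unit circle is then replaced by a level curve of $d$, whose corners shift the resonances. We show that the energy carried by the corners compensates for the shift. The point of view is that of the magnetic Hardy inequalities of Laptev and Weidl \cite{LW}, while the reduction to cells follows \cite{Av1}. For Theorem \ref{T:windows} we combine the Taylor expansion of a fundamental solution, as in McOwen \cite{Mc}, and the maximal function approach to Hardy inequalities \cite{Ha,KM}, with a flatness alternative at each scale.

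Section \ref{S:curves} treats the one-dimensional problems. The two main theorems are proved in Sections \ref{S:plane} and \ref{S:windows}, and the applications are in Section \ref{S:appl}.

We will use the following remark. Let $E_N$ be increasing finite sets whose union is dense in $\R^n\setminus\Omega$. Then $\dist(\cdot,E_N)\to d$ uniformly on compact sets. Hence \emph{an inequality with a constant independent of $\Omega$ need only be proved when the complement of $\Omega$ is finite}.

\section{Auxiliary problems on closed curves}\label{S:curves}

Let $E\subset\R^2=\mathbb C$ be finite and $d=\dist(\cdot,E)$. Apart from finitely many values of $r$, no point of $\{d=r\}$ has three nearest points in $E$ or is the midpoint of two nearest points. The set $\{d=r\}$ is then a finite union of disjoint Jordan curves, made of circular arcs of radius $r$ centered in $E$. We call them \emph{level curves}.

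We run through the arcs of a level curve counterclockwise, and write it as
$$
y(\theta)=x(\theta)+re^{i\psi(\theta)},\qquad\theta\in\R/\Theta\Z ,
$$
where, on each arc, the center $x(\theta)\in E$ is constant and $\psi'=1$. At a corner $\theta_j$ the angle $\psi$ drops by an amount $\beta_j=2\phi_j\in(0,\pi)$, and the center moves by
\begin{equation}\label{move}
2ir\sin\phi_j\;e^{i(\psi(\theta_j-)-\phi_j)}.
\end{equation}
We put $b=\sum_j\beta_j$, the sum being over one period.

\begin{Lemma}\label{L:geom}
(i) If $b\le1$, then $\Theta=2\pi+b$ and $|\sum_j\beta_je^{i\theta_j}|\le2b^2$.

(ii) If $0<\eta\le1/10$ and $b>\eta$, then every closed interval of length $2\pi+5\eta$ contains corners of total angle greater than $\eta$.
\end{Lemma}

\proof
The theorem of turning tangents gives $\Theta-b=\pm2\pi$. The displacements \eqref{move} add up to zero, and $\psi(\theta_j-)-\phi_j$ differs from $\theta_j+\psi(0)$ by at most $b$. This proves (i).

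For (ii) take $r=1$, and suppose that an interval $J$ of that length carries a total angle at most $\eta$. The centers $x(\theta)$, $\theta\in J$, lie within $\eta$ of one of them, say $x_0$. The union of the unit disks with these centers is star-shaped, and each ray from $x_0$ meets its boundary once. All points $y(\theta)$, $\theta\in J$, belong to this boundary. A continuous argument of $y(\theta)-x_0$ stays within $2\eta$ of $\psi$, so it increases by at least $2\pi$ on $J$. Hence $y$ takes some value twice on $J$. Thus $J$ contains a full period, and $b\le\eta$, a contradiction.
\QED

For a periodic function on an interval of length $\ell$, Fourier series give
\begin{equation}\label{area}
\Big|\int_0^\ell\Im(G\overline{G'})\Big|\le\frac\ell{2\pi}\int_0^\ell|G'|^2 .
\end{equation}
The next result shows that a twist in the boundary condition is compensated by a balanced potential of the same size.

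\begin{Proposition}\label{P:twist}
Let $\nu\ge0$ be a measure on $[0,2\pi]$ with finite mass $\tau>0$ and $\int e^{i\theta}d\nu=0$. If $G\in H^1(0,2\pi)$ and $G(2\pi)=e^{-i\tau}G(0)$, then
$$
\Big|\int_0^{2\pi}\Im(G\overline{G'})\Big|\le\int_0^{2\pi}|G'|^2+\int|G|^2d\nu .
$$
\end{Proposition}

\proof
After a convolution on the circle we may assume that $d\nu=V\,d\theta$, with $V$ smooth and positive. Setting $y=e^{\pm i\theta/2}G$, we have to show that
$$
\mathcal F(y):=\int_0^{2\pi}\Big(|y'|^2+\big(V-\tfrac14\big)|y|^2\Big)\ge0\qquad\text{if }y(2\pi)=-e^{-i\tau}y(0).
$$
The form $\mathcal F$ is positive definite on $H^1_0(0,2\pi)$. Let $y_1,y_2$ solve $y''=(V-\frac14)y$ with Cauchy data $(1,0)$ and $(0,1)$ at $0$. Then $y_2(2\pi)>0$, and the minimum of $\mathcal F$ with end values $1$ and $-e^{-i\tau}$ is
$$
\frac{D+2\cos\tau}{y_2(2\pi)},\qquad D:=y_1(2\pi)+y_2'(2\pi).
$$
Put $S(t)=2\sin(t/2)$. The Volterra equations
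$$
y_1=\cos(\theta/2)+S*(Vy_1),\qquad y_2=S+S*(Vy_2)
$$
give, by iteration,
$$
D=-2+\sum_{l\ge1}\ \int\limits_{0<t_1<\dots<t_l<2\pi}S(2\pi-t_l+t_1)\prod_{j<l}S(t_{j+1}-t_j)\prod_{j\le l}V(t_j)\,dt .
$$
All the integrals are nonnegative. The one with $l=2$ equals
$$
\iint(1-\cos(t-t'))\,d\nu(t)\,d\nu(t')=\tau^2 .
$$
Hence $D\ge\tau^2-2\ge-2\cos\tau$.
\QED

We come to the problem that replaces the spectral problem on the circle. Fix an integer $k\ge1$ and a level curve. Let $w$ be a real, continuous, $\Theta$-periodic function, smooth on each closed arc, and let $X_j,Y_j$ be real numbers such that
\begin{equation}\label{XY}
w'(\theta_j\pm)=Y_j\cos\phi_j\pm X_j\sin\phi_j .
\end{equation}
Put $h=w''+k^2w$ on the arcs, $\zeta_j=Y_j+ikw(\theta_j)$, and
$$
\mathcal A=k\int_0^\Theta hw,\qquad
\mathcal E=\int_0^\Theta h^2+\sum_j\beta_j\big(\sqrt k\,X_j^2+2k|\zeta_j|^2\big).
$$
Let $c_k$ be the least constant such that $|\mathcal A|\le c_k\mathcal E$ for all finite sets $E$, all level curves and all such data.

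\begin{Proposition}\label{P:curve}
Each $c_k$ is finite, and $\limsup_{k\to\infty}c_k\le1/2$.
\end{Proposition}

\proof
Normalize $\mathcal E=1$ and set
$$
G=e^{-ik\theta}(w'+ikw),\qquad g=e^{-ik\theta}h .
$$
On the arcs $G'=g$ and $\Im(G\bar g)=khw$. At $\theta_j$ the function $G$ has a jump of modulus at most $\beta_j|X_j|$.

The factor $1/2$ comes from the following fact. If $k\to\infty$, the real functions $h$ are bounded in $L^2$ of a fixed interval, and $g\rightharpoonup g_\infty$, then
\begin{equation}\label{two}
\liminf\int h^2\ge2\int|g_\infty|^2 .
\end{equation}
To see this, expand $\int|h-2\Re(e^{ik\theta}g_\infty)|^2\ge0$ and use the Riemann--Lebesgue lemma.

Fix $\eta\in(0,1/10]$ and $M\ge1$, and put $\ell=2\pi+5\eta$.

\smallskip\noindent\emph{Step 1: intervals.}
Let $J$ be an open interval of length at most $\ell$. Let $e_J$ be the sum of the moduli of the two end values of $G$ and of its jumps in $J$. Since $|G|\le e_J+\sqrt\ell\,\|h\|_{L^2(J)}$ on $J$, the quantity $\mathcal A_J=k\int_Jhw$ satisfies
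\begin{equation}\label{crude}
|\mathcal A_J|\le2\ell\int_Jh^2+e_J^2 .
\end{equation}
We claim that there is $C_\eta$ such that, for all large $k$,
\begin{equation}\label{fine}
|\mathcal A_J|\le\Big(\frac\ell{4\pi}+\eta\Big)\int_Jh^2+C_\eta e_J^2 .
\end{equation}
Otherwise there is a sequence of counterexamples with $k\to\infty$ and with constants $C_\eta\to\infty$. Translate so that $J$ starts at $0$, rescale so that $\int_Jh^2=1$, and extend $g$ by zero to $(0,\ell)$. By \eqref{crude}, $e_J\to0$. Along a subsequence $g\rightharpoonup G_\infty'$ for some $G_\infty\in H^1_0(0,\ell)$, and $\mathcal A_J\to\int\Im(G_\infty\overline{G_\infty'})$. By \eqref{area} and \eqref{two} this limit has modulus at most $\ell/4\pi$, a contradiction.

\smallskip\noindent\emph{Step 2: the case $b>\eta$.}
Represent the corners by consecutive intervals of lengths $\beta_j$ which fill a circle of length $b$. Cut this circle into equal parts of length between $\eta/4$ and $\eta/2$. Among the corners overlapping a given part, select one for which $\rho_j=X_j^2+|\zeta_j|^2$ is least. Then
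$$
\sum_{\rm selected}\rho_j\le\frac4\eta\sum_j\beta_j\rho_j\le\frac4{\eta\sqrt k}.
$$
The selected corners divide a period into open intervals $J$, each carrying a total angle at most $\eta$. By Lemma \ref{L:geom}, $|J|\le\ell$. We have
$$
|G(\theta_j\pm)|^2\le\rho_j,\qquad\Big(\sum_{\theta_j\in J}\beta_j|X_j|\Big)^2\le\eta\sum_{\theta_j\in J}\beta_jX_j^2 .
$$
Therefore $\sum_Je_J^2\le C/(\eta\sqrt k)$.

\smallskip\noindent\emph{Step 3: the case $b\le\eta$, $kb\ge M$.}
Now $\Theta\le\ell$. Cut the curve at a corner where $|\zeta_j|$ is least, so that $|\zeta_j|^2\le1/(2M)$. Since $|G(\theta_j\pm)|\le|\zeta_j|+\beta_j|X_j|$, the resulting interval has $e_J^2\le C(M^{-1}+k^{-1/2})$.

In Steps 2 and 3 we conclude from \eqref{crude} that $|\mathcal A|$ is bounded. For large $k$, \eqref{fine} gives
\begin{equation}\label{heavy}
|\mathcal A|\le\frac\ell{4\pi}+\eta+C_\eta'(M^{-1}+k^{-1/2}).
\end{equation}

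\smallskip\noindent\emph{Step 4: the case $b\le\eta$, $\tau:=kb\le M$.}
Assume that $0$ is not a corner, and write $G=z+G_0$ with $z=G(0)$. The jumps add up to at most $\tau^{1/2}k^{-3/4}$, so $G_0$ is bounded. Looking at a corner where $|\zeta_j|$ is least, we see that $\tau|z|^2\le C_M$. Because $k$ is an integer and $\Theta=2\pi+b$, we have $G(\Theta)=e^{-i\tau}z$. Thus
$$
\int_0^\Theta g=(e^{-i\tau}-1)z+O(\tau^{1/2}k^{-3/4}),\qquad
\mathcal A=\int_0^\Theta\Im(G_0\bar g)+|z|^2\sin\tau+O(k^{-3/4}).
$$
In particular $\mathcal A$ is bounded. This completes the proof that $c_k<\infty$.

Take a sequence of such data with $k\to\infty$. Then $\Theta\to2\pi$. Along a subsequence $\tau\to\tau_\infty$, $g\rightharpoonup g_\infty$, and $G_0-\int_0^\theta g_\infty\to0$ uniformly. Put $\nu_k=k\sum_j\beta_j\delta_{\theta_j}$. We have
$$
\big||G(\theta_j-)|-|\zeta_j|\big|\le\beta_j(|X_j|+|Y_j|),\qquad k\sum_j\beta_j^3(X_j^2+Y_j^2)\le Cb^2\sqrt k\to0 .
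$$
So \eqref{two} and $\mathcal E=1$ yield
\begin{equation}\label{lsc}
\int_0^{2\pi}|g_\infty|^2+\limsup\int|G(\theta-)|^2d\nu_k\le\frac12 .
\end{equation}

If $\tau_\infty=0$, then $\int g_\infty=0$, and the last integral in \eqref{lsc} is $\tau|z|^2+o(1)$. By \eqref{area}, $|\mathcal A|\le\int|g_\infty|^2+\tau|z|^2+o(1)$. Hence $\limsup|\mathcal A|\le1/2$.

If $\tau_\infty>0$, we may assume that $z$ converges and that $\nu_k\rightharpoonup\nu$. The measure $\nu$ has mass $\tau_\infty$, and $\int e^{i\theta}d\nu=0$ by Lemma \ref{L:geom}(i). Proposition \ref{P:twist}, applied to the uniform limit of $G$, and \eqref{lsc} give again $\limsup|\mathcal A|\le1/2$.

Together with \eqref{heavy}, this shows that $\limsup c_k\le\ell/4\pi+\eta+C'_\eta/M$. Let $M\to\infty$, and then $\eta\to0$.
\QED

\section{The best constant on plane domains}\label{S:plane}

\begin{Theorem}\label{T:plane}
(i) For every $\eta\in(0,1)$ there is $\alpha_\eta<0$ such that, for all $\alpha\le\alpha_\eta$ and all open sets $\Omega\subsetneq\R^2$,
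$$
\mu(\Omega;\alpha)\ge(1-\eta)\,\mu_{2,\alpha},\qquad\text{and}\qquad
\mu(\Omega;\alpha)\ge\mu_{2,\alpha}\ \text{ if }\dist(\alpha,2\Z)\le1-\eta .
$$

(ii) Each negative even integer has a neighborhood in which $\mu(\Omega;\alpha)\ge\mu_{2,\alpha}$ for all open sets $\Omega\subsetneq\R^2$.
\end{Theorem}

The constant $\mu_{2,\alpha}$ cannot be improved, by \eqref{CM}. The proof is given in Subsection \ref{SS:proof}.

\subsection{The Emden--Fowler transform on Voronoi cells}

Let $E$ be finite and let $u\in C_c^\infty(\R^2\setminus E)$ be real. The Voronoi cell of $x\in E$ is the convex set where $d=|\cdot-x|$. In it we use the coordinates $x+e^{s+i\theta}$, and we set
$$
w=d^{-a}u,\qquad R=w_s+aw,\qquad a=1-\alpha/2 .
$$
Then $R$ and $w_\theta$ are the polar components of $d^{1-a}\nabla u$. We write $\iint$ for integration in $ds\,d\theta$, summed over the cells. Equivalently, we integrate in $\theta$ along all level curves $\Gamma\subset\{d=e^s\}$, and then in $s$. In particular
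$$
\int d^{\alpha-4}u^2\,dx=\iint w^2 .
$$

A corner of a level curve lies on the common edge of two cells. The vector $T=e^{i(\psi(\theta_j-)-\phi_j)}$ is parallel to that edge. Let $X$ and $Y$ be the components of $d^{1-a}\nabla u$ along $T$ and $iT$. Omitting the index $j$, the one-sided values at the corner are
\begin{equation}\label{traces}
R^\pm=X\cos\phi\mp Y\sin\phi,\qquad w_\theta^\pm=Y\cos\phi\pm X\sin\phi ,
\end{equation}
in agreement with \eqref{XY}.

\begin{Lemma}\label{L:EF}
We have
\begin{equation}\label{first}
\int d^\alpha|\Delta u|^2dx=\iint\Big[R_s^2+2w_{s\theta}^2+(w_{\theta\theta}+aR)^2+(a-1)\,\partial_s(R^2+w_\theta^2)\Big].
\end{equation}
Moreover, let $k,\lambda\in\R$, $h=w_{\theta\theta}+k^2w$ and $\eps=a^2-k^2$. Then $\int d^\alpha|\Delta u|^2dx=\int_\R\sum_\Gamma I_\Gamma\,ds$, where
$$
I_\Gamma=\int_0^\Theta\Big[w_{ss}^2+2w_{s\theta}^2+2a^2w_s^2+2\lambda hw_s+(h+\eps w)^2\Big]d\theta+\sum_jB_j\tan\phi_j
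$$
and, at each corner,
$$
B=2(\lambda-1+\lambda\cos^2\phi)X^2+2(2a-1-\lambda\cos^2\phi)Y^2+(4a^3-2\lambda k^2)w^2-4\lambda aXw\cos\phi .
$$
\end{Lemma}

\proof
The polar components of $d^{2-a}\nabla^2u$ are
$$
H_{11}=R_s+(a-1)R,\qquad H_{12}=w_{s\theta}+(a-1)w_\theta,\qquad H_{22}=w_{\theta\theta}+R .
$$
We multiply the identity $|\Delta u|^2=|\nabla^2u|^2+\operatorname{div}(\Delta u\,\nabla u-\nabla^2u\,\nabla u)$ by $d^\alpha$, which is Lipschitz on the support of $u$, and integrate by parts. We get
$$
\int d^\alpha|\Delta u|^2dx=\iint\Big[H_{11}^2+2H_{12}^2+H_{22}^2+2(a-1)(RH_{22}-w_\theta H_{12})\Big],
$$
which is \eqref{first} after expansion.

Next we use the identities
\begin{gather*}
R_s^2=w_{ss}^2+a^2w_s^2+a\,\partial_s(w_s^2),\\
(w_{\theta\theta}+aR)^2=(h+\eps w)^2+a^2w_s^2+2ahw_s+a\eps\,\partial_s(w^2),\\
2hw_s=2\partial_\theta(w_sw_\theta)+\partial_s(k^2w^2-w_\theta^2).
\end{gather*}
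We apply the last one to the portion $2(a-\lambda)hw_s$ of $2ahw_s$. The integrand in \eqref{first} becomes the integrand in $I_\Gamma$, plus $\partial_sQ+2(a-\lambda)\partial_\theta(w_sw_\theta)$, where
$$
Q=(a-1)R^2+aw_s^2+(\lambda-1)w_\theta^2+(a^3-\lambda k^2)w^2 .
$$
A ray from the center of a cell leaves the cell at most once, and along an edge $|d\theta|=\tan\phi\,|ds|$. Hence
\begin{equation}\label{ends}
\iint\partial_sQ=\int_\R\sum_{\rm corners}(Q^++Q^-)\tan\phi\;ds .
\end{equation}
The term $\partial_\theta(w_sw_\theta)$ contributes $(w_sw_\theta)^--(w_sw_\theta)^+$ at each corner. By \eqref{traces},
\begin{gather*}
\sum_\pm(R^\pm)^2=2X^2\cos^2\phi+2Y^2\sin^2\phi,\qquad
\sum_\pm(w^\pm_\theta)^2=2X^2\sin^2\phi+2Y^2\cos^2\phi,\\
\sum_\pm(w_s^\pm)^2=\sum_\pm(R^\pm)^2-4aXw\cos\phi+2a^2w^2,\\
(w_sw_\theta)^--(w_sw_\theta)^+=2\tan\phi\,\big[(Y^2-X^2)\cos^2\phi+aXw\cos\phi\big].
\end{gather*}
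Collecting these terms gives $B\tan\phi$.
\QED

\subsection{Proof of Theorem \ref{T:plane}}\label{SS:proof}

We may assume that $\Omega=\R^2\setminus E$ with $E$ finite, and that $u$ is real. Let $k$ be an integer nearest to $a$. Then $2|a-k|=\dist(\alpha,2\Z)$ and $\eps^2\ge\mu_{2,\alpha}$. Since $2a^2w_s^2+2\lambda hw_s\ge-\lambda^2h^2/(2a^2)$, we have
\begin{equation}\label{lower}
I_\Gamma-\eps^2\int_0^\Theta w^2\ \ge\ \Big(1-\frac{\lambda^2}{2a^2}\Big)\int_0^\Theta h^2+\sum_jB_j\tan\phi_j+2\eps\int_0^\Theta hw .
\end{equation}

(i) Take $\lambda=\sqrt a$. Below, $o(1)$ depends only on $a$ and tends to zero as $a\to\infty$. From $2X^2\cos^2\phi-4aXw\cos\phi\ge-2a^2w^2$ we get
$$
B\ge2(\lambda-1)X^2+2(2a-1-\lambda)Y^2+(4a^3-2\lambda k^2-2\lambda a^2)w^2 .
$$
As $\tan\phi_j\ge\beta_j/2$, the first two terms on the right of \eqref{lower} add up to at least $(1-o(1))\mathcal E$. By Proposition \ref{P:curve},
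\begin{equation}\label{cross}
\Big|2\eps\int_0^\Theta hw\Big|\le\frac{2|a-k|(a+k)}{k}\,c_k\,\mathcal E\le\big(\dist(\alpha,2\Z)+o(1)\big)\mathcal E .
\end{equation}
If $\dist(\alpha,2\Z)\le1-\eta$ and $a$ is large, it follows that $I_\Gamma\ge\eps^2\int w^2$ on every level curve. Summing over the curves and integrating in $s$, we obtain $\mu(\Omega;\alpha)\ge\mu_{2,\alpha}$.

In general, put $t=\eta/2$ and apply \eqref{cross} only to the fraction $1-t$ of the last term in \eqref{lower}. For large $a$, at least $\frac t2\mathcal E\ge\frac t2\int h^2$ is left over. The remaining fraction satisfies $2t|\eps hw|\le\frac t2h^2+2t\eps^2w^2$. Hence $I_\Gamma\ge(1-\eta)\eps^2\int w^2$.

(ii) Fix $k\ge2$ and take $\lambda=3/2$. For $a=k$,
$$
B=(1+3\cos^2\phi)X^2+(4k-2-3\cos^2\phi)Y^2+(4k^3-3k^2)w^2-6kXw\cos\phi .
$$
This form is positive definite, uniformly in $\phi$, because
$$
\frac{9k^2\cos^2\phi}{1+3\cos^2\phi}\le\frac{9k^2}4<4k^3-3k^2 .
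$$
Thus, for $a$ near $k$, the right side of \eqref{lower} is at least $(c-2|\eps|c_k/k)\,\mathcal E$, with $c>0$ depending only on $k$. This is nonnegative when $a$ is close enough to $k$.
\QED

\section{Rellich inequalities in any dimension}\label{S:windows}

Let $P$ be a scalar homogeneous elliptic operator of order $m\ge1$ in $\R^n$, $n\ge2$, with constant complex coefficients. We consider the inequality
\begin{equation}\label{R}
\|d^{-\gamma}u\|_p\le C\,\|d^{m-\gamma}Pu\|_p\qquad\text{for all }u\in C_c^\infty(\Omega;\mathbb C).
\end{equation}
For $P=\Delta$ and $p=2$ it expresses the positivity of \eqref{mu}, with $\gamma=2-\alpha/2$.

\begin{Theorem}\label{T:windows}
Let $2\le p<\infty$ and $\gamma\ge m$. The following are equivalent.
\begin{itemize}
\item[(i)] For every open set $\Omega\subsetneq\R^n$ there is a constant $C$ such that \eqref{R} holds.
\item[(ii)] Inequality \eqref{R} holds on all open sets $\Omega\subsetneq\R^n$, with $C=C(P,n,p,\gamma)$.
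\item[(iii)] There is an integer $j\ge m-1$ such that $\ j+\dfrac np<\gamma<j+1+\dfrac2p$.
\end{itemize}
\end{Theorem}

The three cases listed in the Introduction follow at once. Clearly (ii) implies (i).

\subsection{Proof that (iii) implies (ii)}

We may assume that $E=\R^n\setminus\Omega$ is finite. Since $\gamma-m+1>n/p$, repeated use of \eqref{hardy} reduces the claim to
\begin{equation}\label{goal}
\|d^{m-1-\gamma}\nabla^{m-1}u\|_p\le C\|F\|_p,\qquad F:=d^{m-\gamma}|f|,\quad f:=Pu .
\end{equation}
Put $\delta=\gamma-j-1$. Then $\delta<2/p\le1$. Choose $q\in(1,p)$ with $\gamma-j>n/q$, and define
$$
M(x,r)=\sup_{\rho\ge r}\Big(\frac1{|B(x,\rho)|}\int_{B(x,\rho)}F^q\Big)^{1/q},\qquad g(x)=\sup_{r>0}M(x,r).
$$
By the maximal theorem, $\|g\|_p\le C\|F\|_p$. Also $M(x,r)\le Cg(y)$ whenever $|x-y|\le2r$.

\smallskip\noindent\emph{Step 1: Taylor expansions.}
The operator $P$ has a fundamental solution $\Phi$ such that $|\nabla^t\Phi(z)|\le C|z|^{m-n-t}$ for $t\ge m-1$; see \cite[Theorem 7.1.20]{Ho}. We have $u=\Phi*f$, and all derivatives of $u$ vanish on $E$.

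Let $x\in E$. Then $|f(z)|\le|z-x|^{\gamma-m}F(z)$, because $\gamma\ge m$. H\"older's inequality and a dyadic decomposition give, respectively,
\begin{align}
\int_{|z-x|<r}|\nabla^t\Phi(x-z)|\,|f(z)|\,dz&\le Cr^{\gamma-t}M(x,r)\qquad(m-1\le t\le j),\label{near}\\
\int_{|z-x|>r}|z-x|^{m-n-j-2}|f(z)|\,dz&\le Cr^{\delta-1}M(x,r).\label{far}
\end{align}
The only order not covered by these bounds is $j+1$. We therefore introduce the symmetric tensor
$$
T(x,r)=\int_{|z-x|>r}\nabla^{j+1}\Phi(x-z)f(z)\,dz .
$$
It has the following three properties.

(a) \emph{If $x\in E$ is nearest to $y\in\Omega$ and $r=d(y)$, then}
$$
r^{m-1-\gamma}|\nabla^{m-1}u(y)|\le Cg(y)+Cr^{-\delta}|T(x,2r)| .
$$
Indeed, the value of $\nabla^{m-1}u(y)=\int\nabla^{m-1}\Phi(y-z)f(z)\,dz$ does not change if we subtract from the kernel its Taylor polynomial of degree $j-m+1$ at $y=x$. On $B(x,2r)$ we bound the subtracted terms by \eqref{near}. There the kernel itself contributes at most
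$$
Cr^{\gamma-m}\int_{B(y,3r)}|y-z|^{1-n}F(z)\,dz\le Cr^{\gamma-m+1}g(y).
$$
Outside $B(x,2r)$, the next Taylor term produces $T(x,2r)$, and the remainder is bounded by \eqref{far}.

(b) \emph{If $A\ge1$, $x,x'\in E$, $|x-x'|\le Ar$ and $r/A\le r'\le Ar$, then}
$$
|T(x,r)-T(x',r')|\le C_Ar^\delta M(x,r).
$$
Outside $B(x,2Ar)$ this follows from the mean value theorem and \eqref{far}. Inside that ball, both truncated integrands are at most $C_Ar^{\delta-n}F$.

(c) \emph{If $x,x'\in E$ and $|x-x'|\le r$, then}
$$
|T(x,r)\cdot(x'-x)|\le Cr^{\delta+1}M(x,r).
$$
Here we start from
$$
0=\int\big[\nabla^j\Phi(x'-z)-\nabla^j\Phi(x-z)\big]f(z)\,dz .
$$
The part over $B(x,2r)$ is controlled by \eqref{near}, applied at $x$ and at $x'$. The rest equals $T(x,2r)\cdot(x'-x)$, up to an error controlled by \eqref{far}. We conclude by (b).

\smallskip\noindent\emph{Step 2: the flatness alternative.}
The homogeneous polynomial associated with $T=T(x,r)$ has degree $j+1\ge m$ and is annihilated by $P$. By ellipticity it is not a nonzero multiple of $(e\cdot y)^{j+1}$, for any $e\in\R^n\setminus\{0\}$. So, if $T\ne0$, the real linear map $v\mapsto T\cdot v$ on $\R^n$ has rank at least two. By compactness its second largest singular value is at least $c|T|$. Hence there is a subspace $L$ of dimension $n-2$ such that
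$$
\dist(v,L)\le C\,|T\cdot v|/|T|\qquad\text{for all }v\in\R^n .
$$
Let $\kappa>0$ be small. For $x\in E$, call the pair $(x,r)$ \emph{flat} if
$$
|T(x,r)|>\kappa^{-1}r^\delta M(x,r).
$$
In that case (c) shows that $E\cap\overline{B(x,r)}$ lies within $C\kappa r$ of $x+L$, with $C$ independent of $\kappa$.

\smallskip\noindent\emph{Step 3: summation over the scales.}
For $i\in\Z$ let $r_i=\kappa^i$, let $E_i$ be a maximal $r_i$-separated subset of $E$, and let $\mathcal F_i$ be the set of $x\in E_i$ such that $(x,r_i)$ is flat. Put
$$
S_i=\sum_{x\in\mathcal F_i}r_i^{n-\delta p}|T(x,r_i)|^p,\qquad U_i=\sum_{x\in\mathcal F_i}r_i^nM(x,r_i)^p .
$$
If $x\in\mathcal F_i$ and $\kappa$ is small, then $r_i/8\le d\le r_i/2$ on a fixed fraction of $B(x,r_i/2)$. These sets are pairwise disjoint as $x$ and $i$ vary. Therefore
$$
\sum_iU_i\le C\|g\|_p^p .
$$

Assign to each $x'\in\mathcal F_{i+1}$ a parent $x\in E_i$ with $|x-x'|\le r_i$. By (b),
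$$
|T(x',r_{i+1})|\le|T(x,r_i)|+C_\kappa r_{i+1}^\delta M(x',r_{i+1}).
$$
If $x\notin\mathcal F_i$, the first term on the right can be absorbed in the second. If $x\in\mathcal F_i$, then by Step 2 it is the parent of at most $C\kappa^{2-n}$ points. Consequently
$$
S_{i+1}\le C\kappa^{2-\delta p}S_i+C_\kappa U_{i+1}.
$$
Since $\delta p<2$, we can fix $\kappa$ so that $C\kappa^{2-\delta p}\le1/2$. Moreover $S_i=0$ when $r_i$ is large, because $E$ is finite and $f$ has compact support. It follows that $\sum_iS_i\le C\|F\|_p^p$.

Finally, let $r_{i+1}<d(y)\le r_i$. Choose $x\in E_i$ within $r_i$ of a point of $E$ nearest to $y$, so that $|y-x|\le2r_i$. By (a) and (b),
$$
d(y)^{m-1-\gamma}|\nabla^{m-1}u(y)|\le Cg(y)+Cr_i^{-\delta}|T(x,r_i)| ,
$$
and the last term can be omitted unless $x\in\mathcal F_i$. Integrating the $p$-th power, we bound the $p$-th power of the left side of \eqref{goal} by $C\|g\|_p^p+C\sum_iS_i$. This proves \eqref{goal}.
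\QED

\subsection{Proof that (i) implies (iii)}

Assume that (iii) fails. We first check that
$$
\gamma=l+\sigma/p\qquad\text{for some integer }l\ge0\text{ and some }\sigma\in[2,n].
$$
Let $j$ be the largest integer with $j+n/p<\gamma$. If $j\ge m-1$, take $l=j+1$. Otherwise $m\le\gamma\le m-1+n/p$, and we take $l=m-1$, which gives $\sigma\in[p,n]$.

Write $x=(x',x'')\in\R^2\times\R^{n-2}$. Choose a compact set $E_0\subset\R^{n-2}$ whose $r$-neighborhood has measure comparable to $r^{\sigma-2}$ for $r\le1$. One can take a point if $\sigma=n$, a cube if $\sigma=2$, and a product of Cantor sets otherwise. Let $\Omega$ be the complement of $\{0\}\times E_0$. Then $|\{d<r\}|\le Cr^\sigma$ for $r\le1$.

The symbol of $P$ vanishes at $(1,z,0,\dots,0)$ for some nonreal $z$. So $H=(x_1+zx_2)^l$ satisfies
$$
PH=0,\qquad|H|\ge c|x'|^l,\qquad|\nabla^tH|\le Cd^{\,l-t}.
$$
Let $\rho\in C^\infty(\Omega)$ be a regularized distance, so that $\rho$ is comparable to $d$ and $|\nabla^t\rho|\le C_td^{1-t}$; see \cite[Chapter VI]{St}. Take $\chi\in C_c^\infty(-4,-1)$ equal to $1$ on $[-3,-2]$, and put
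$$
u_N=H\,\chi(N^{-1}\log\rho)\in C_c^\infty(\Omega).
$$
Then $|Pu_N|\le CN^{-1}d^{\,l-m}$, and the support of $u_N$ meets $O(N)$ dyadic layers of $d$. Hence
$$
\|d^{m-\gamma}Pu_N\|_p^p\le CN^{1-p}.
$$
On the other hand, for at least $cN$ dyadic values of $r$ we have $u_N=H$ on the set
$$
\{r<|x'|<2r,\ \dist(x'',E_0)<r\},
$$
whose measure is comparable to $r^\sigma$. Thus $\|d^{-\gamma}u_N\|_p^p\ge cN$, and \eqref{R} fails on $\Omega$.
\QED

\section{Applications and examples}\label{S:appl}

\subsection{A criterion for plane domains}

The boundary of a domain $\Omega\subsetneq\R^2$ is \emph{uniformly perfect} if the ratios $r_2/r_1$ are bounded over all annuli $\{r_1<|x-x_0|<r_2\}\subset\Omega$ with $x_0\in\partial\Omega$. It is known \cite{An,Av1} that in this case there is $H>0$ such that
$$
\int|\nabla v|^2\ge H\int d^{-2}v^2
$$
for all Lipschitz functions $v$ with compact support in $\Omega$. The next result extends Avkhadiev's criterion for $\alpha=0$ to all $\alpha\le0$.

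\begin{Corollary}
Let $\Omega\subsetneq\R^2$ be a domain and let $\alpha\le0$.

(i) $\mu(\Omega;\alpha)=0$ if and only if $\alpha$ is an even integer and $\partial\Omega$ is not uniformly perfect.

(ii) If $\partial\Omega$ is not uniformly perfect, then $\mu(\Omega;\alpha)=\mu_{2,\alpha}$ for every $\alpha$ for which Theorem \ref{T:plane} gives \eqref{sharp}.
\end{Corollary}

\proof
Suppose that $\partial\Omega$ is not uniformly perfect. In the middle part of an annulus with large ratio, $d/|x-x_0|$ is close to $1$. Any test function on the punctured plane can be moved there by a dilation and a translation. Hence $\mu(\Omega;\alpha)\le\mu_{2,\alpha}$ (compare with \cite{Av4}). This gives (ii) and the ``if'' part of (i).

When $\alpha$ is not an even integer, $\mu(\Omega;\alpha)>0$ by Theorem \ref{T:windows}. It remains to treat a uniformly perfect boundary.

Apply \eqref{first} to $d_N=\dist(\cdot,E_N)$, with $E_N$ as in the Introduction. Its last term has a nonnegative integral, as in \eqref{ends}. The other terms add up to $|f_s|^2+|f_\theta-iaf|^2$, where $f=R-iw_\theta$. This is at least the squared gradient of $|f|=d_N^{\alpha/2}|\nabla u|$. Therefore
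$$
\int d_N^\alpha|\Delta u|^2\ge\int\big|\nabla(d_N^{\alpha/2}|\nabla u|)\big|^2\ge H\int d^{-2}d_N^\alpha|\nabla u|^2 .
$$
Letting $N\to\infty$ and using \eqref{hardy} with $\beta=a+1$, we obtain $\mu(\Omega;\alpha)\ge a^2H$.
\QED

\subsection{The half-space}

The constant $\mu_{2,\alpha}$ grows at most like $\alpha^2$. A flat boundary gains exactly one more power of $|\alpha|$.

\begin{Proposition}
For every $n\ge2$,
$$
\mu(\R^n_+;\alpha)=\begin{cases}\frac1{16}(1-\alpha)^2(3-\alpha)^2&\text{if }-5\le\alpha\le0,\\[2pt](1-\alpha)^2(-1-\alpha)&\text{if }\alpha\le-5 .\end{cases}
$$
\end{Proposition}

\proof
For $w\in C_c^\infty(\R)$ let
$$
J_{a,\nu}(w)=\int_\R\big|w''+2aw'+(a^2-\nu^2-e^{2s})w\big|^2ds .
$$
We take the Fourier transform in the tangential variables, rescale the frequency to $1$, and write the profile as $x_n^{a+1/2}w(\log x_n)$. This gives $\mu(\R^n_+;\alpha)\ge\inf J_{a,1/2}(w)/\|w\|_2^2$. Equality follows by testing with such a profile multiplied by $e^{ix_1}$ and by a wide tangential cut-off.

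Integration by parts yields
\begin{multline*}
J_{a,\nu}(w)=\int_\R\Big[|w''|^2+2(a^2+\nu^2+e^{2s})|w'|^2\\+\big((a^2-\nu^2)^2+2(\nu^2-(a-1)^2-1)e^{2s}+e^{4s}\big)|w|^2\Big]ds .
\end{multline*}
Choose $\nu=(2a-3/4)^{1/2}$. The pairs $(a,1/2)$ and $(1-a,\nu)$ then give the same coefficients, except for the constant one. Thus
$$
J_{a,1/2}(w)=J_{1-a,\nu}(w)+\big[(a^2-\tfrac14)^2-\omega^2\big]\|w\|_2^2 ,
$$
where
$$
\omega=\nu^2-(a-1)^2=(a-\tfrac12)(\tfrac72-a).
$$

If $a\le7/2$, then $\omega\ge0$. Pairing the expression inside $J_{1-a,\nu}$ with $-w$ gives $J_{1-a,\nu}(w)\ge\omega^2\|w\|_2^2$. Slowly varying functions supported near $s=-\infty$ show that this is sharp. The constant is therefore $(a^2-\frac14)^2$.

If $a>7/2$, then $\nu<a-1$. Let $K_\nu$ be the modified Bessel function. The function $e^{(a-1)s}K_\nu(e^s)$ decays at least exponentially at both ends, with its derivatives, and $J_{1-a,\nu}$ vanishes on it. The constant is therefore
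$$
(a^2-\tfrac14)^2-\omega^2=(2a-1)^2(2a-3).
$$
It remains to substitute $a=1-\alpha/2$.
\QED

\end{document}
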